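\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimally large quantum superpositions of a levitated nanodiamond in an imperfect trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose two sequences that enlarge the spatial superposition of a levitated nanodiamond and recombine it in an imperfectly controlled trap. When a small superposition is amplified in an inverted harmonic potential, as in existing schemes, the size that can be recombined grows as the inverse curvature error to the power $1/2$. Applying the spin-dependent force to an inflated wave packet raises this exponent to $3/4$ for errors with arbitrary time dependence. A binomial train of such pushes raises it to $1$ for static errors. We prove that no protocol with quadratic potentials and a comparable duration has larger exponents. For a $10^{-15}$~kg diamond split by $50~\mu$m, the tolerable errors increase by three and four orders of magnitude, respectively.
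\end{abstract}

\maketitle

\section{Introduction}

Tests of collapse models \cite{Bassi} and of the quantum nature of gravity \cite{QGEM} call for massive objects in widely separated superpositions. Yin \emph{et al.} \cite{Yin} showed that a nitrogen-vacancy (NV) center in a magnetic gradient $G$ splits a levitated nanodiamond by $D_m=4g_s\mu_BG/(m\omega^2)$, where $m$ is the mass and $\omega$ the trap frequency. The superposition can be detected through the spin after recombination \cite{Scala}, and enlarged by free flight or repeated spin flips \cite{Wan,Pedernales}. Much faster growth is possible in an inverted potential \cite{Isart,Weiss}. Zhou \emph{et al.} \cite{Zhou} and Braccini \emph{et al.} \cite{Braccini} proposed to amplify a small spin-dependent seed exponentially in this way, and Ref.~\cite{Zhou} obtains $50~\mu$m for $10^{-15}$~kg in $0.1$~s. A recent double-well version reaches $400~\mu$m in $0.3$~s \cite{Trenggana}. The size is then limited by the precision needed to reunite the wave packets \cite{Englert,Moorthy,Wu}. In the harmonic schemes, the tolerable error falls as the inverse square of the gain \cite{Braccini}. A curvature error $\epsilon$ therefore restricts the separation to $D\propto\epsilon^{-1/2}$.

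Here we improve this scaling and determine the best possible one. We show that dividing the gain suitably between the force and the resulting separation gives $D\propto\epsilon^{-3/4}$ for errors with arbitrary time dependence. For static errors of relative size $\delta$, a composite sequence gives $D\propto D_m/\delta$. In effect, the trap stiffness in the formula of Ref.~\cite{Yin} is replaced by its uncertainty. Both sequences have durations polylogarithmic in the inverse error, and we derive matching upper bounds for arbitrary quadratic protocols.

Several ingredients are known. The inflation loop is that of Weiss \emph{et al.} \cite{Weiss}. Amplifying a force between squeezing operations was developed for trapped ions and general oscillators \cite{Ge,Burd,Arenz}. In ion gates it was found to increase the sensitivity to frequency errors \cite{Ge}. Binomial impulse trains come from input shaping \cite{Singer}, and related sequences protect ion gates \cite{Duan,Hayes}. The new results are the two scaling laws, the sequences that attain them with nonperturbative error bounds, and the proofs of optimality.

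\section{The proposed setup}

We consider the motion of a nanodiamond along its NV axis $z$, with the spin prepared in $(|+1\rangle+|-1\rangle)/\sqrt2$. In terms of the time $\tau=\omega t\in[0,T]$, the Hamiltonian is
\begin{equation}
H=\frac{p^2}{2m}+\frac{m\omega^2}{2}\Big\{[K(\tau)+\eta(\tau)]z^2-f(\tau)S_zz\Big\}.
\label{eq:H}
\end{equation}
Here $K$ is the intended curvature and $\eta$ is an unknown error. The spin-dependent force obeys
$$|f|\le\ell\equiv 2g_s\mu_BG/(m\omega^2)=D_m/2,$$
where $g_s\simeq2$ and $\mu_B$ is the Bohr magneton. All three functions are piecewise continuous, and we call a pair $(K,f)$ a protocol. Our sequences use only $K=\pm1$. Inverted potentials have been realized for levitated particles, also without trapping light \cite{Duchan,Tomassi}. At fixed gradient, $f$ can be reduced or switched off by rapid spin flips with a suitable duty cycle.

The motion starts in a thermal state of the trap $K=1$, with mean phonon number $\bar n$. With $a_0=\sqrt{\hbar/2m\omega}$, we define
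$$\sigma_0=a_0\sqrt{2\bar n+1},\qquad \xi=a_0/\sqrt{2\bar n+1}.$$
The separation $q$ of the two wave packets and their width $\sigma=\sigma_0|u|$ follow from
\begin{equation}
\begin{aligned}
\ddot q+(K+\eta)q&=f, & q(0)&=\dot q(0)=0,\\
\ddot u+(K+\eta)u&=0, & u(0)&=1,\ \dot u(0)=i .
\end{aligned}
\label{eq:qu}
\end{equation}
A Ramsey measurement of the spin at time $T$ has the exact contrast (Appendix~\ref{app:C})
\begin{equation}
C=e^{-|\Phi|^2/8\xi^2},\qquad \Phi=\int_0^Tfu\,d\tau .
\label{eq:C}
\end{equation}
The error $\eta$ does not shift the fringe. A lower bound on $C$ therefore survives averaging over runs with different errors.

We say that a protocol \emph{achieves the size} $D$ against a set of errors if there is a time $\tau_0$ such that, for every $\eta$ in the set,
\begin{equation}
|q(\tau_0)|\ge D,\quad |q(\tau_0)|\ge2\sigma(\tau_0),\quad |\Phi|\le\xi .
\label{eq:def}
\end{equation}
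The second condition requires the wave packets to be distinct. The third means $C\ge e^{-1/8}>0.88$.

\section{Generation and detection of large superpositions in a fluctuating trap}

We first allow every error with
\begin{equation}
\int_0^T|\eta|\,d\tau\le\epsilon .
\label{eq:L1}
\end{equation}
This set contains drifts, fast fluctuations, and imperfect switching of the potential. For a protocol that closes exactly at $\eta=0$, Appendix~\ref{app:F} gives
\begin{equation}
D\le\sqrt{q_s\xi/\epsilon},\qquad q_s=\Big|\int_0^{\tau_0}fu_0\,d\tau\Big| ,
\label{eq:old}
\end{equation}
where $u_0$ is $u$ at $\eta=0$. In Refs.~\cite{Zhou,Braccini} the seed is made during half a period of the initial trap, so $q_s=2\ell$. The $\epsilon^{-1/2}$ law then holds whatever quadratic amplifier follows. The reason is that the amplifier widens the wave packets as much as it separates them, and wide packets are easily distinguished by a small momentum error.

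To avoid this, we inflate the wave packet before the force acts. Let $\mathcal L(\gamma)$ denote a loop of three stages: $K=-1$ for a time $\ln\gamma$, then $K=+1$ for $\pi/2$, then $K=-1$ for $\ln\gamma$. It widens the packet by $\gamma$ and contracts it again, and its net effect is a quarter turn in phase space \cite{Weiss}. We apply
$$\mathcal L(\gamma_1),\quad\mathcal L(\gamma_2),\quad\mathcal L(\gamma_1),\qquad \gamma_1\ge\gamma_2\ge1 .$$
We set $f=\ell$ during the trapping stages of the first and third loops, which we call pushes, and $f=0$ otherwise. The first push opens the interferometer and the second closes it. At the center $\tau_0$ of the middle loop, the error-free separation is
\begin{equation}
D_0=\sqrt2\,\Gamma\ell,\qquad\Gamma=\gamma_1\gamma_2,
\end{equation}
while the width is only $\gamma_2\sigma_0$. The spin can be read out after the second push, at $T=3\ln\gamma_1+2\ln\gamma_2+3\pi/2$. For $\gamma_1=1$ the sequence reduces to a single amplifying loop, as in the earlier schemes.

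For every error obeying Eq.~(\ref{eq:L1}), we find (Appendix~\ref{app:two})
\begin{equation}
|\Phi|\le\epsilon D_0\big[\gamma_2+\sqrt2\,\gamma_1(e^{\Gamma\epsilon}-1)\big].
\label{eq:two}
\end{equation}
At fixed $D_0$, the first term favors a large $\gamma_1$. The second describes the widening of the packets by earlier errors, and favors a small $\gamma_1$. We balance them with
\begin{equation}
\gamma_1=\epsilon^{-1/2},\qquad\gamma_2=\tfrac12\sqrt{\xi/\ell}\;\epsilon^{-1/4}.
\label{eq:choice}
\end{equation}
Whenever $\sqrt\epsilon\le\min(\xi/4\ell,\ \ell/6\sigma_0)$, this sequence achieves
\begin{equation}
D=0.48\,\sqrt{\ell\xi}\;\epsilon^{-3/4}
\label{eq:main1}
\end{equation}
in a time $T=2\ln(1/\epsilon)+O(1)$. For white curvature noise of strength $S$, the same scaling is attained on average, with $\epsilon$ replaced by $\sqrt S$.

The exponent in Eq.~(\ref{eq:main1}) is optimal. We prove in Appendix~\ref{app:F} that any protocol achieving $D$ against the errors (\ref{eq:L1}) satisfies
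\begin{equation}
D\le2\sqrt{J\xi}\;\epsilon^{-3/4},\qquad J=\int_0^{\tau_0}|f|\,d\tau .
\label{eq:bound1}
\end{equation}
No restriction is placed on the magnitude or time dependence of $K$. Our sequence has $J=\pi\ell/2$, so it is within a factor of $6$ of the best protocol with the same impulse. Since $J\le\ell T$, a larger exponent would require a duration that grows as a power of $1/\epsilon$.

As an example we take $m=10^{-15}$~kg, $\bar n=0$, and $G=5\times10^3$~T/m, a gradient used in Refs.~\cite{Zhou,Trenggana}. The diamagnetism of diamond then gives $\omega=351$~s$^{-1}$, so that $\ell=1.5$~nm and $\xi=12$~pm. A separation $D_0=50~\mu$m corresponds to $\epsilon\simeq2.4\times10^{-8}$, $\gamma_1\simeq6.5\times10^3$, and $\gamma_2\simeq3.6$. Here $\Gamma\epsilon<6\times10^{-4}$, and by Eq.~(\ref{eq:Z1}) the actual separation is within $0.1\%$ of $D_0$. The sequence lasts $0.10$~s. With the seed $q_s=2\ell$, Eq.~(\ref{eq:old}) would demand $\epsilon\le1.5\times10^{-11}$.

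\section{Larger superpositions through cancellation of static errors}

Calibration errors and slow drifts do not change during one run, and this can be used to cancel them. We repeat $\mathcal L(\gamma)$ and push in every second loop, starting with the first. The period is $P=4\ln\gamma+\pi$. For even $n\ge2$, push number $j=0,\dots,n$ has the strength
\begin{equation}
f=w_j\ell,\qquad w_j=\frac1{c_n}\binom nj,\qquad c_n=\binom n{n/2}.
\end{equation}
We allow every error of period $P$ with $|\eta|\le\delta$. In particular, each of the six stages of a period may have its own unknown curvature.

One period of the free motion is described by a matrix $-N$, with $N=1$ in the absence of errors. The binomial weights make $\Phi$ exactly proportional to $(1-N)^n$. It is thus enough to keep $N-1$ moderately small, which permits $\gamma^2$ of order $1/\delta$. For $\delta\le1/15$ and $\gamma=(15\delta)^{-1/2}$, Appendix~\ref{app:comp} gives
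\begin{equation}
|\Phi|\le3\gamma\ell\,(0.27)^n/c_n\le3\gamma\ell\,5^{-n}.
\label{eq:comp}
\end{equation}
If $n$ is large enough that this ensures $|\Phi|\le\xi$, and if $\gamma\ell\ge9e^{n/8}\sigma_0$, the sequence achieves
\begin{equation}
D=\frac{\ell}{45\,\delta}=\frac{D_m}{90\,\delta}.
\label{eq:main2}
\end{equation}
Both conditions hold for sufficiently small $\delta$ when $n$ is the first even integer above $\log_5(3\gamma\ell/\xi)$, because then $e^{n/8}=O(\gamma^{0.08})$. The duration is $(n+1)P=O(\ln^2\delta^{-1})$. The size (\ref{eq:main2}) does not depend on temperature, and the number of pushes grows only logarithmically with $\bar n$.

This exponent is also optimal (Appendix~\ref{app:S}). Let $\delta\le1/2$. Any protocol with $K\le1$ that achieves $D$ against the constant errors $\eta\in[-\delta,\delta]$ satisfies
\begin{equation}
D\le16\,\|f\|/\delta,\qquad\|f\|^2=\int_0^Tf^2d\tau\le\ell^2T .
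\label{eq:bound2}
\end{equation}
The error might instead scale with the applied potential, $\eta=\zeta|K|$ with a constant $\zeta\in[-\delta,\delta]$. In that case, for arbitrary $K$,
\begin{equation}
D\le19\,\ell T^2/\delta .
\label{eq:bound3}
\end{equation}
Our sequence tolerates both kinds of error, and it meets both bounds up to powers of $\ln\delta^{-1}$.

\begin{table}[t]
\caption{Tolerable curvature errors for $m=10^{-15}$~kg, $G=5\times10^3$~T/m, and $\bar n=0$, evaluated from the analytic formulas. The single-loop entries are necessary for $C\ge e^{-1/8}$. The other entries are sufficient. Durations are in parentheses.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $50~\mu$m & $400~\mu$m\\
\hline
Single loop, $\epsilon$ & $1.5\times10^{-11}$ & $2.3\times10^{-13}$\\
Two pushes, $\epsilon$ & $2.3\times10^{-8}$ (0.10 s) & $1.4\times10^{-9}$ (0.11 s)\\
\hline
Single loop, $\delta$ & $2.1\times10^{-11}$ & $3.3\times10^{-13}$\\
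Nine pushes, $\delta$ & $6.6\times10^{-7}$ (0.67 s) & $8.3\times10^{-8}$ (0.78 s)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the sequences. Tolerances quoted for the inverted stage of earlier schemes range from $10^{-7}$ to $10^{-13}$, under different treatments of the noise and the overlap \cite{Zhou,Trenggana,Moorthy}. We therefore evaluate the single loop with the same exact formula (\ref{eq:C}). For static errors and large gain it requires $\delta\lesssim2\sqrt2\,\ell\xi/D^2$ (Appendix~\ref{app:loop}). With $n=8$, Eq.~(\ref{eq:comp}) guarantees $C>0.99$ at both sizes. At $400~\mu$m our tolerance is about $80$ times the value $10^{-9}$ quoted for the double well at this contrast \cite{Trenggana}, although our sequence takes about $2.5$ times as long.

\section{Discussion and conclusion}

The results above are rigorous for the Hamiltonian (\ref{eq:H}) with a thermal initial state. We now comment on effects outside this model. Decoherence from white force noise and long-wavelength radiation is proportional to $\int q^2d\tau$. For the error-free two-push sequence,
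\begin{equation}
\int_0^T q_0^2\,d\tau=\Big(1+\frac\pi4\Big)D_0^2-\Big(5-\frac{3\pi}2\Big)\ell^2 ,
\label{eq:q2}
\end{equation}
however the gain is divided. It therefore suffers no more of this decoherence than a single loop of equal size. Gas collisions and spin dephasing scale with the duration, which rises from $0.07$~s to $0.10$~s in our $50~\mu$m example. The composite sequence is considerably longer. It is useful when static errors dominate, since errors that do not repeat remain subject to Eq.~(\ref{eq:bound1}).

A spin-independent force $m\omega^2F(\tau)$ leaves the overlap unchanged. It shifts the fringe by
$$\theta=\frac1{2a_0^2}\int f\bar z\,d\tau=\frac1{2a_0^2}\int q_0(F-\eta\bar z)\,d\tau,$$
where $\bar z$ is the mean position. As an order-of-magnitude estimate for the two-push example, the first term requires a force stability of $10^{-28}$~N between runs, as it does for a single loop. The second requires the static force to be nulled to $m\omega^2\sigma_0/\gamma_1\sim10^{-25}$~N, which is a cost of amplifying the push. In the composite sequence, the phase due to static forces can be suppressed by a sign-reversed repetition (Appendix~\ref{app:comp}), in the spirit of Ref.~\cite{Pedernales}. Anharmonicity, transverse motion, and rotation \cite{Japha,Rizaldy} need separate control. Our upper bounds do not cover deliberately nonlinear potentials.

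In summary, the largest superposition that quadratic potentials can rapidly create and recombine scales as $\epsilon^{-3/4}$ for fluctuating curvature errors and as $\delta^{-1}$ for static ones. The sequences that attain these laws use only the trapping and inverted stages of existing proposals. They also apply to other oscillators with a qubit-dependent force, such as trapped ions.

\appendix

\section{Derivation of the contrast}
\label{app:C}

In the interaction picture of the spin-independent part of Eq.~(\ref{eq:H}), the position is
$$z(\tau)=z\,\mathrm{Re}\,u+\frac p{m\omega}\,\mathrm{Im}\,u .$$
Its commutators at different times are numbers. The Magnus series therefore ends with the second term, which is the same phase for $S_z=\pm1$. The propagators of the two branches obey
$$U_-^\dagger U_+=\exp\Big[\frac i{2a_0^2}\Big(z\,\mathrm{Re}\,\Phi+\frac p{m\omega}\mathrm{Im}\,\Phi\Big)\Big].$$
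The thermal average is $\exp(-\sigma_0^2|\Phi|^2/8a_0^4)$. It is real and equals Eq.~(\ref{eq:C}).

Since $\mathrm{Im}(u^*\dot u)=1$, the Green function is $g(\tau,s)=\mathrm{Im}[u(\tau)u^*(s)]$, and $q(\tau)=\int_0^\tau g(\tau,s)f(s)ds$. We also use the solution $\tilde q(\tau)=\int_\tau^Tg(s,\tau)f(s)ds$, which vanishes with its derivative at $T$. The two are related by
\begin{equation}
q-\tilde q=\mathrm{Im}(u\Phi^*).
\label{eq:diff}
\end{equation}
We write $u_0,g_0,q_0,\tilde q_0,\Phi_0$ for the quantities at $\eta=0$. Then
\begin{equation}
u(\tau)=u_0(\tau)-\int_0^\tau g_0(\tau,s)\eta(s)u(s)\,ds .
\label{eq:volt}
\end{equation}
Multiplying by $f$ and integrating gives the exact identity
\begin{equation}
\Phi=\Phi_0-\int_0^T\eta\,\tilde q_0\,u\,d\tau .
\label{eq:id}
\end{equation}

\section{Motion in a sequence of loops}
\label{app:loop}

Consider the periodic repetition of $\mathcal L(\gamma_1),\mathcal L(\gamma_2)$, with period $P$. Let $A$ and $B$ solve $\ddot x+Kx=0$ with initial data $(1,1)/\sqrt2$ and $(-1,1)/\sqrt2$. Then $A\dot B-\dot AB=1$ and $u_0=e^{i\pi/4}(A+iB)$.

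In each inverted stage one of these functions is proportional to $e^\tau$ and the other to $e^{-\tau}$, with
$$|AB|=\tfrac12,\quad|A|\le\gamma_1/\sqrt2,\quad|B|\le\gamma_2/\sqrt2 .$$
In the trapping stages, with $s\in[-\pi/4,\pi/4]$ measured from the center of the stage,
\begin{equation}
\begin{aligned}
A&=\gamma_1\cos s,& B&=\gamma_1^{-1}\sin s &&\text{in }\mathcal L(\gamma_1),\\
A&=-\gamma_2^{-1}\sin s,& B&=\gamma_2\cos s &&\text{in }\mathcal L(\gamma_2).
\end{aligned}
\end{equation}
Both functions change sign after one period. For the vector $v=(A/\gamma_1,B/\gamma_2)$, these expressions give $|v|\le1$ and
\begin{equation}
\int_0^P|v|^2d\tau=2+\frac\pi2-\frac{2-\pi/2}{\Gamma^2}\le2+\frac\pi2 .
\label{eq:v}
\end{equation}

We write a solution of $\ddot x+(K+\eta)x=f$ as $x=v\cdot Z$, $\dot x=\dot v\cdot Z$. With $v_\perp=(-B/\gamma_2,A/\gamma_1)$, variation of constants yields
\begin{equation}
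\dot Z=\Gamma v_\perp(f-\eta\,v\cdot Z).
\label{eq:Z}
\end{equation}
Let $N(\tau,s)$ be the propagator of this equation for $f=0$. Its Dyson series gives
\begin{equation}
\|N(\tau,s)-1\|\le\rho\equiv e^\mu-1
\label{eq:N}
\end{equation}
whenever $\Gamma\int_s^\tau|\eta||v|^2d\tau'\le\mu$. The function $u$ corresponds to the initial vector $Z_0=e^{i\pi/4}(\gamma_1,i\gamma_2)$, with $|Z_0|\le\sqrt2\gamma_1$.

A push with $f=\ell$ in the first loop produces, at the center $\tau_c$ of the second loop, the vector $Z_1=\Gamma\ell\int_{\rm push}N(\tau_c,s)v_\perp ds$. Without errors this is $(0,D_0)$. The push lasts $\pi/2$, so
\begin{equation}
|Z_1-(0,D_0)|\le\frac\pi2\Gamma\ell\rho\le1.111\,\rho D_0 .
\label{eq:Z1}
\end{equation}
Since $v(\tau_c)=(0,1)$, the separation at $\tau_c$ is the second component of $Z_1$.

For the static single-loop benchmark, set $\gamma_1=1$ and $\gamma_2=\gamma$. Let $K+\eta=-\kappa^2$ in the inverted stages, with $\kappa^2=1+\delta$, and let $\eta=0$ elsewhere. With $c=\cosh(\kappa\ln\gamma)$ and $b=\sinh(\kappa\ln\gamma)$, the loop acts on $(x,\dot x)$ as
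$$\begin{pmatrix}cb(\kappa-\kappa^{-1})&c^2-b^2/\kappa^2\\ \kappa^2b^2-c^2&cb(\kappa-\kappa^{-1})\end{pmatrix}.$$
The solution $q$ enters the loop with data $\ell(1,1)$, and $\tilde q$ leaves it with data $\ell(1,-1)$. Their Wronskian is constant in the loop. At the exit its modulus is $\ell^2$ times the sum of the matrix entries, which is at least $\ell^2(\kappa-\kappa^{-1})(\gamma^2-1)$. At the entrance it is at most $\sqrt2\,\ell|\Phi|$, by Eq.~(\ref{eq:diff}). Hence
$$|\Phi|\ge\frac{\ell\,\delta\,(\gamma^2-1)}{\sqrt{2(1+\delta)}} .$$
Substituting $D_0^2=2\gamma^2\ell^2$ gives the requirement used in Table~\ref{tab}.

\section{Error bound for two pushes}
\label{app:two}

The two pushes are one period apart and $u_0$ is antiperiodic. Thus $\Phi_0=0$ and $\tilde q_0=q_0$. During the first push $q_0=\ell[1-\cos(s+\pi/4)]$, and the second push is its time reverse. Between them $q_0=D_0B/\gamma_2$. Integrating $q_0^2$ gives Eq.~(\ref{eq:q2}).

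At all times $|q_0|\le D_0$ and $|q_0u_0|\le D_0\gamma_2$. During the pushes, the second inequality follows from $|q_0|\le\ell$ and $|u_0|\le\gamma_1$. In the middle trapping stage it follows from $|u_0|\le\gamma_2$. In the inverted stages it follows from $B^2(A^2+B^2)\le(1+\gamma_2^4)/4\le\gamma_2^4$.

For the errors (\ref{eq:L1}) we may take $\mu=\Gamma\epsilon$ in Eq.~(\ref{eq:N}), so that
\begin{equation}
|u|\le|u_0|+\sqrt2\,\gamma_1\rho .
\label{eq:width}
\end{equation}
Inserting these bounds into Eq.~(\ref{eq:id}) proves Eq.~(\ref{eq:two}).

Now adopt Eq.~(\ref{eq:choice}). The condition $\sqrt\epsilon\le\xi/4\ell$ gives $\gamma_2\ge1$. The condition $\sqrt\epsilon\le\ell/6\sigma_0$, together with $\xi\le\sigma_0$, gives $\mu=\gamma_2/\gamma_1<1/4$. Hence $\rho\le1.137\mu<0.285$ and $\sqrt2\gamma_1\rho\le1.61\gamma_2$. Equations (\ref{eq:two}), (\ref{eq:Z1}), and (\ref{eq:width}) then yield
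\begin{align*}
|\Phi|&\le2.61\,\epsilon D_0\gamma_2=2.61\,\xi/\sqrt8<\xi,\\
q(\tau_0)&\ge0.68D_0>0.48\sqrt{\ell\xi}\,\epsilon^{-3/4},\\
\frac{q(\tau_0)}{\sigma(\tau_0)}&\ge\frac{0.68D_0}{2.61\gamma_2\sigma_0}>\frac{\gamma_1\ell}{3\sigma_0}\ge2 .
\end{align*}
This proves Eq.~(\ref{eq:main1}).

For Gaussian white noise, let $\langle\eta(\tau)\eta(\tau')\rangle=S\,\delta_{\rm D}(\tau-\tau')$, where $\delta_{\rm D}$ is the Dirac function. Because $v\cdot v_\perp=0$, the It\^o and Stratonovich forms of Eq.~(\ref{eq:Z}) coincide. Therefore $\langle q\rangle=q_0$, and the vector representing $u$ has $\langle Z\rangle=Z_0$. By the It\^o isometry, its variance $V=\langle|Z-Z_0|^2\rangle$ obeys
$$\dot V\le\Gamma^2S|v|^2(|Z_0|^2+V).$$
The sequence is shorter than two periods, so Eq.~(\ref{eq:v}) gives $V\le2\gamma_1^2(e^{8\Gamma^2S}-1)$.

Equation (\ref{eq:id}) gives $\langle|\Phi|^2\rangle=S\int q_0^2\langle|u|^2\rangle d\tau$, with $\langle|u|^2\rangle\le A^2+B^2+V$. Using $|q_0A|\le\gamma_1\ell$, $|B|\le\gamma_2$, and $\int q_0^2d\tau\le2D_0^2$, we obtain
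$$\langle|\Phi|^2\rangle\le SD_0^2\Big[\frac T{2\gamma_2^2}+2\gamma_2^2+4\gamma_1^2(e^{8\Gamma^2S}-1)\Big].$$
Take $\gamma_1=S^{-1/4}$ and $\gamma_2=\frac13\sqrt{\xi/\ell}\,S^{-1/8}$. As $S\to0$, the right side tends to $68\xi^2/81$. Jensen's inequality then gives $\langle C\rangle\ge e^{-1/8}$ for small $S$, at the mean separation $D_0=(\sqrt2/3)\sqrt{\ell\xi}\,S^{-3/8}$.

\section{Error bound for the composite sequence}
\label{app:comp}

Here $\gamma_1=\gamma_2=\gamma$ and $\Gamma=1/(15\delta)$. By Eq.~(\ref{eq:v}), on any interval no longer than $P$ we may take $\mu=(2+\pi/2)/15<1/4$, which gives $\rho<0.27$. The matrix $\eta\,v_\perp v^{T}$ has period $P$, while $v$ is antiperiodic. With $N=N(P,0)$, summing over the pushes gives
\begin{equation}
\Phi=\frac\ell{c_n}\Big[\int_{\rm push}v^TN(s,0)\,ds\Big](1-N)^nZ_0 ,
\label{eq:PhiN}
\end{equation}
where the integral runs over the first push. Hence $|\Phi|\le(\pi/2)e^\mu\sqrt2\,\gamma\ell\rho^n/c_n$. Together with $c_n\ge2^{n/2}$, this proves Eq.~(\ref{eq:comp}).

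Let $\tau_0$ be the center of the loop that follows push $j=n/2-1$, and let $N_c=N(\tau_c+P,\tau_c)$. Adding the contributions of pushes $0,\dots,j$ gives
$$q(\tau_0)=c_n^{-1}\,(0,1)\cdot Q_{n,j}(-N_c)Z_1,$$
where $Q_{n,j}(x)=\sum_{i=0}^j\binom nix^{j-i}$. Pascal's rule implies $Q_{n,j}=\binom{n-1}j+(1+x)Q_{n-1,j-1}$, and so
$$Q_{n,j}(x)=\sum_{k=0}^j\binom{n-1-k}{j-k}(1+x)^k .$$
The $k=0$ coefficient equals $c_n/2$. The ratio of successive coefficients is $(j-k)/(n-1-k)\le1/2$. Therefore
$$Q_{n,j}(-N_c)=\frac{c_n}2(1+E),\qquad\|E\|\le\frac\rho{2-\rho}<0.157 .$$
The relative error of $Z_1$ is below $0.3$ by Eq.~(\ref{eq:Z1}). With $D_0=\sqrt2\ell/(15\delta)$, it follows that
$$q(\tau_0)\ge\frac{D_0}2(2-1.157\times1.3)>0.24D_0>\frac\ell{45\delta}.$$
Since $\tau_0<nP/2$, the width satisfies $\sigma(\tau_0)\le\sqrt2\gamma e^{n/8}\sigma_0$. The condition $\gamma\ell\ge9e^{n/8}\sigma_0$ then gives $q(\tau_0)\ge2\sigma(\tau_0)$. This proves Eq.~(\ref{eq:main2}).

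The same estimates cover two further imperfections. First, an error $\Delta w_j$ in one weight adds at most $3\gamma\ell e^{j/4}|\Delta w_j|$ to $|\Phi|$.

Second, consider a spin-independent force of period $P$. The matrix $-N$ has no eigenvalue $1$, so there is a periodic trajectory $z_p$. The mean position is $\bar z=z_p-z_p(0)\mathrm{Re}\,u-\dot z_p(0)\mathrm{Im}\,u$. The fringe shift thus consists of a term proportional to $\sum_jw_j$ and a term linear in $\Phi$. Appending a copy of the sequence with $f\to-f$ removes the first term and leaves $q(\tau_0)$ unchanged. It multiplies the bound (\ref{eq:comp}) by at most $1+1.27^{\,n+1}$, so $\Phi$ remains exponentially small in $n$.

\section{Upper bound for fluctuating errors}
\label{app:F}

Let an arbitrary protocol satisfy Eq.~(\ref{eq:def}) for all errors (\ref{eq:L1}). We may assume $0<\tau_0<T$. Indeed $q(0)=0$, and Eq.~(\ref{eq:diff}) gives $|q(T)|\le\sigma(T)$.

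Take for $\eta$ two narrow pulses, of area $\alpha$ at a time $s<\tau_0$ and area $\beta$ at $\tau_0$. As their widths tend to zero, Eqs.~(\ref{eq:volt}) and (\ref{eq:id}) give exactly
\begin{equation}
\begin{aligned}
\Phi(\alpha,\beta)={}&\Phi_0-\alpha\tilde q_0(s)u_0(s)-\beta\tilde q_0(\tau_0)u_0(\tau_0)\\
&+\alpha\beta\,\tilde q_0(\tau_0)g_0(\tau_0,s)u_0(s).
\end{aligned}
\end{equation}
The bound $|\Phi|\le\xi$ passes to this limit for $|\alpha|+|\beta|\le\epsilon$. The difference of the values at $(0,\pm\epsilon)$ gives
\begin{equation}
\epsilon\,|\tilde q_0(\tau_0)u_0(\tau_0)|\le\xi .
\label{eq:first}
\end{equation}
If $\Phi_0=0$, then $\tilde q_0=q_0$. Combining Eq.~(\ref{eq:first}) with $|q_0(\tau_0)|\le q_s|u_0(\tau_0)|$ proves Eq.~(\ref{eq:old}).

For general $\Phi_0$, the alternating sum of the four values at $(\pm\epsilon/2,\pm\epsilon/2)$ isolates the last term:
\begin{equation}
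\epsilon^2|\tilde q_0(\tau_0)g_0(\tau_0,s)u_0(s)|\le4\xi .
\label{eq:second}
\end{equation}
We multiply Eqs.~(\ref{eq:first}) and (\ref{eq:second}) and use $|g_0(\tau_0,s)|\le|u_0(\tau_0)u_0(s)|$. For every $0<s<\tau_0$, this gives
$$|\tilde q_0(\tau_0)g_0(\tau_0,s)|\le2\xi\epsilon^{-3/2}.$$
Integration against $|f(s)|$ yields $|\tilde q_0(\tau_0)q_0(\tau_0)|\le2J\xi\epsilon^{-3/2}$. At $\tau_0$, Eqs.~(\ref{eq:diff}) and (\ref{eq:def}) imply
$$|q_0-\tilde q_0|\le\xi|u_0|\le\sigma_0|u_0|\le|q_0|/2 .$$
Hence $q_0(\tau_0)^2\le4J\xi\epsilon^{-3/2}$, which is Eq.~(\ref{eq:bound1}).

\section{Upper bound for static errors}
\label{app:S}

Let $\eta=\zeta h(\tau)$, with $h=1$ or $h=|K|$, and assume Eq.~(\ref{eq:def}) for all $\zeta\in[-\delta,\delta]$. The solutions $q$ and $u$ of Eq.~(\ref{eq:qu}) are entire functions of $\zeta$. For $\mathrm{Im}\,\zeta\le0$,
$$\mathrm{Im}[u^*(T)\dot u(T)]=1-\mathrm{Im}\,\zeta\int_0^Th|u|^2d\tau\ge1,$$
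so $u(T)\ne0$. The function
$$y(\tau)=q(\tau)-\frac{q(T)}{u(T)}\,u(\tau)$$
is therefore analytic in $\zeta$ on the closed lower half plane. It solves $\ddot y+(K+\zeta h)y=f$, with $\dot y(0)=iy(0)$ and $y(T)=0$. We bound $y(\tau_0)$ from below on the real interval and from above away from it.

For $\zeta\in[-\delta,\delta]$, Eq.~(\ref{eq:diff}) gives $|q(T)/u(T)|\le\xi$. Thus $|y-q|\le\xi|u|\le|q|/2$ at $\tau_0$. On this interval $q(\tau_0)$ is real, continuous, and nonzero. We may take it to be positive, reversing the sign of $f$ if necessary. Then
\begin{equation}
\mathrm{Re}\,y(\tau_0)\ge D/2 .
\label{eq:low}
\end{equation}

Now let $|\zeta|\le\delta\le1/2$ and $\nu=-\mathrm{Im}\,\zeta>0$. Multiplying the equation for $y$ by $y^*$ and integrating by parts gives
$$-i|y(0)|^2-\|\dot y\|^2+\int_0^T(K+\zeta h)|y|^2d\tau=I,$$
where $I=\int_0^Ty^*f\,d\tau$. In both cases considered, $K\le h$. The imaginary and real parts then imply
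\begin{equation}
\int_0^T h|y|^2d\tau\le\frac{|I|}\nu,\qquad
\|\dot y\|^2\le\frac{1+\delta+\nu}\nu|I|\le\frac{2|I|}\nu .
\end{equation}

For $h=1$ we use $|I|\le\|f\|\|y\|$. This gives $\|y\|\le\|f\|/\nu$ and $\|\dot y\|\le\sqrt2\|f\|/\nu$. Since $y(T)=0$, we have $|y(\tau_0)|^2\le2\|y\|\|\dot y\|$. Therefore
\begin{equation}
|y(\tau_0)|\le M/\nu,
\label{eq:up}
\end{equation}
with $M=2^{3/4}\|f\|$.

For $h=|K|$ we set $Y=\max|y|$, so that $|I|\le\ell TY$. Then $Y^2\le T\|\dot y\|^2\le2\ell T^2Y/\nu$, and Eq.~(\ref{eq:up}) holds with $M=2\ell T^2$.

Finally we integrate $(1-\zeta^2/\delta^2)\,y(\tau_0)$ over $\zeta\in[-\delta,\delta]$. By Eq.~(\ref{eq:low}), the real part of the integral is at least $2\delta D/3$. By Cauchy's theorem the path can be moved to the semicircle $\zeta=\delta e^{-i\phi}$, $0\le\phi\le\pi$. There $|1-\zeta^2/\delta^2|=2\sin\phi$ and $\nu=\delta\sin\phi$, so Eq.~(\ref{eq:up}) bounds the modulus of the integral by $2\pi M$. Thus $D\le3\pi M/\delta$, which proves Eqs.~(\ref{eq:bound2}) and (\ref{eq:bound3}).

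\end{document}
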